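\documentclass[aps,pre,preprint,amsmath,amssymb]{revtex4-2}
\begin{document}
\title{Dipole instability of bright vector solitons in cross-defocusing nonlinear media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two self-focusing, mutually repelling beams cannot form a linearly stable,
axially symmetric bright soliton. An exponentially growing dipole mode exists at every power and
every strength of repulsion. If the repulsion does not exceed the self-focusing, all bright vector
solitons are exponentially unstable, whatever their shape. For a narrow core inside a wide ring,
the regime known as quasi-stable, we find the whole unstable spectrum and the exact asymptotics of
the growth rate. We also show that this pair keeps its shape under axially symmetric
perturbations, so that its components can collapse together.
\end{abstract}

\maketitle

\section{Introduction}

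A single nodeless beam in a bulk Kerr medium is self-trapped at one power only, the power $N_{th}$
of the Townes soliton, and a slight increase of its amplitude makes it collapse \cite{Fibich}.
One may try to support an overcritical beam by placing inside it a second beam that repels it.
Self-focusing combined with cross-defocusing is available in binary Bose--Einstein condensates
\cite{YZL} and for two-color laser pulses in plasma \cite{Kalmykov}.

Yakimenko, Prikhodko and Vilchynskyi \cite{YPV} computed the axially symmetric solitons of this
model and simulated their propagation. They saw symmetry breaking only when one component carried
more than about $2N_{th}$. For $N_1<N_{th}<N_2<2N_{th}$ they reported a \textit{quasi-stable}
regime, in which a core is trapped by a ring and the lifetime is limited by slow leakage of the core.
They also argued that the two components cannot collapse simultaneously.

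The rigorous work that we know of concerns mainly the stationary problem. For repulsive coupling the
least action is not attained in the whole plane \cite{LinWei}, but it is attained among radial fields
\cite{Sirakov}. In a bounded radial domain the two components of a minimizer lean towards opposite
sides \cite{TW}. Nonradial positive solutions have been constructed \cite{WeiWeth,EFPV}, and so have
solutions in external potentials in which only one component concentrates \cite{PPVV}. These results
leave open whether a soliton can be a \textit{local} minimum of the energy at fixed powers,
and this is what decides linear stability.

In this paper we answer that question in the negative for all the solitons of Ref.~\cite{YPV} and for
a much wider class. The instability breaks axial symmetry and has no power threshold. We then
analyze the quasi-stable regime in the limit where the ratio $\lambda$ of the propagation constants
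is small. There the dipole mode is the only growing one, and its rate obeys the law
$$
\gamma\simeq 3.93\,\lambda\sqrt{N_2/N_{th}-1},
$$
with a coefficient that does not depend on the coupling. Finally, we prove that in the same limit
the core does not leak under small axially symmetric perturbations of nonpositive energy, and that
simultaneous collapse occurs for an open set of axially symmetric inputs.
All the results are analytical.

\section{Basic equations}

The envelopes obey the coupled nonlinear Schr\"odinger equations
\begin{equation}\label{NLS}
i\partial_z\Psi_j+\left(\Delta+|\Psi_j|^2+\sigma|\Psi_{3-j}|^2\right)\Psi_j=0,\qquad j=1,2,
\end{equation}
in the plane $x=(x_1,x_2)$, with polar coordinates $r,\theta$. We take $\sigma=-s<0$.
The powers $N_j=\int|\Psi_j|^2$ are conserved, together with the Hamiltonian
$$
H=\sum_j\int\left(|\nabla\Psi_j|^2-\tfrac12|\Psi_j|^4\right)+s\int|\Psi_1|^2|\Psi_2|^2 .
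$$
Below, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ refer to $L^2$, and $\|\cdot\|$ is the $H^1$
norm. We put $\Lambda=1+x\cdot\nabla$, and $A\simeq B$ means $A/B\to1$.

A \textit{bright vector soliton} is a solution $\Psi_j=U_je^{i\beta_jz}$ with $\beta_j>0$ and
positive profiles $U=(u,v)\in H^1$. Scaling gives $\beta_1=1$ and $\beta_2=\lambda$, so that
\begin{equation}\label{stat}
-\Delta u+u=u^3-sv^2u,\qquad -\Delta v+\lambda v=v^3-su^2v .
\end{equation}
By standard elliptic theory the profiles are real analytic and decay exponentially with their
derivatives. The Pohozaev identity gives $H(U)=0$. We denote their powers by $N_u$ and $N_v$.

The substitution $\Psi_j=(U_j+a_j+ib_j)e^{i\beta_jz}$ leads to the linearized equations
$\partial_za=L_-b$, $\partial_zb=-L_+a$, where
$$
L_-=\begin{pmatrix}-\Delta+1-u^2+sv^2&0\\0&-\Delta+\lambda-v^2+su^2\end{pmatrix},\qquad
L_+=L_-+\begin{pmatrix}-2u^2&2suv\\2suv&-2v^2\end{pmatrix}.
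$$
From Eq.~(\ref{stat}) one obtains
\begin{equation}\label{sym}
L_+\partial_1U=0,\qquad L_+\Lambda U=-2(u,\lambda v),\qquad L_-(x_1U)=-2\partial_1U .
\end{equation}
Since $u$ and $v$ are positive, $L_-$ has the kernel spanned by $(u,0)$ and $(0,v)$. It is positive
definite on the space of power-preserving perturbations
$$
\mathcal X=\{a\in H^1:\ \langle a_1,u\rangle=\langle a_2,v\rangle=0\}.
$$
Let $q(a)=\langle L_+a,a\rangle$ and $B(a)=\langle L_-^{-1}a,a\rangle$. Modes proportional to
$e^{\gamma z}$ with $\gamma\ne0$ correspond to solutions of $q(a,\cdot)=-\gamma^2B(a,\cdot)$ on
$\mathcal X$. The form $q$ differs from a coercive one by a compact term, so the minimax principle
gives the usual criterion \cite{VK,PK}. \textit{All growing modes have real $\gamma$. Their number
is the largest dimension of a subspace of $\mathcal X$ on which $q$ is negative definite. If this
number is not zero, the largest rate is given by}
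\begin{equation}\label{Ray}
\gamma^2=\max_{a\in\mathcal X}\frac{-q(a)}{B(a)} .
\end{equation}
For radial $U$ the criterion holds in each angular harmonic separately.

We shall use the following properties of the Townes soliton $Q$ \cite{Weinstein,Kwong}.
It is the unique positive radial $H^1$ solution of $-\Delta Q+Q=Q^3$. It minimizes $\|f\|$ among
nonzero functions with $\|f\|^2\le\int f^4$, and $\int Q^2=\int|\nabla Q|^2=\frac12\int Q^4=N_{th}$.
The operator
$$
T=-\Delta+1-3Q^2
$$
has one negative eigenvalue, with a radial eigenfunction, and its kernel is spanned by $\partial_1Q$
and $\partial_2Q$. Differentiation of the equation for $Q$ gives
\begin{equation}\label{TQ}
T\Lambda Q=-2Q,\qquad T\partial_1^2Q=6Q(\partial_1Q)^2 .
\end{equation}
The known values $N_{th}\approx11.70$, $Q_0=Q(0)\approx2.206$ and
$R_Q^2=N_{th}^{-1}\int r^2Q^2\approx1.19$ \cite{Fibich} serve only to evaluate final formulas.

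\section{Stationary solutions}

\subsection{Radial ground states}\label{sec:gs}

A \textit{radial ground state} is a positive minimizer of the action $S=\frac12(H+N_1+\lambda N_2)$
among real radial pairs with nonzero components that satisfy
\begin{equation}\label{Neh}
\int(|\nabla u|^2+u^2)=\int(u^4-su^2v^2),\qquad
\int(|\nabla v|^2+\lambda v^2)=\int(v^4-su^2v^2).
\end{equation}
On this set $4S$ is the sum of the two left-hand sides.

Such states exist for all $s,\lambda>0$ \cite{Sirakov}, and we recall the reason.
A minimizing sequence is bounded in $H^1$ and, being radial, has a subsequence converging in $L^4$.
Neither component vanishes in the limit, by the Sobolev inequality. The limit satisfies (\ref{Neh})
with the sign $\le$. The matrix $M$ with diagonal entries $\int u^4$, $\int v^4$ and off-diagonal
entries $-s\int u^2v^2$ is therefore strictly diagonally dominant, and $M^{-1}$ has nonnegative
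entries. Hence multiplying the components by suitable factors in $(0,1]$ restores (\ref{Neh}) and
gives a minimizer. Since $M$ is invertible, the two constraints are independent and their Lagrange
multipliers vanish. Passing to $(|u|,|v|)$ and using the maximum principle, we obtain a positive
solution of (\ref{stat}).

The Hessian of $S$ is $q$, and it is nonnegative on the tangent space of (\ref{Neh}). Thus
$q$ \textit{has at most two negative directions among radial functions}.

\subsection{Narrow core in a wide ring}

We now fix $s$, let $\lambda\to0$ along any sequence, and take any radial ground states.
Positive constants $c$, $C$ may depend on $s$ but not on $\lambda$. Put
$$
\varepsilon=\sqrt\lambda,\quad \ell=\ln(1/\varepsilon),\quad y=\varepsilon x,\quad
v(x)=\varepsilon w(y),\quad V(y)=s\varepsilon^{-2}u^2(x).
$$
Then $N_v=\int w^2dy$, $4S=\|u\|^2+\varepsilon^2\|w\|^2$, and
\begin{equation}\label{scaled}
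(-\Delta_x+1)u=u^3-s\varepsilon^2w^2(\varepsilon x)u,\qquad (-\Delta_y+1+V)w=w^3 .
\end{equation}

Both $u$ and $w$ tend to $Q$. Indeed, by (\ref{Neh}) each satisfies $\|f\|^2\le\int f^4$, so each has
norm at least $\|Q\|$. As a trial pair we take multiples of two truncated copies of $Q$.
For $u$ we cut $Q$ off to the disk $|x|<\varepsilon^{-1/2}$, with an exponentially small error.
For $w$ we multiply $Q$ by a factor that rises from $0$ at $|y|=\varepsilon^{1/2}$ to $1$ at
$|y|=\varepsilon^{1/4}$, linearly in $\ln|y|$. The $H^1$ error of this truncation tends to zero.
The two components do not overlap, and so
$$
\|u\|^2+\varepsilon^2\|w\|^2\le(1+\varepsilon^2)\|Q\|^2+o(\varepsilon^2).
$$
Thus $u$ and $w$ are minimizing sequences for the scalar problem. Radial compactness and the
uniqueness of $Q$ give $u\to Q$ and $w\to Q$ in $H^1$.

Let $G=K_0(|\cdot|)/2\pi\in L^2$ be the Green function of $1-\Delta$. The inequalities
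$u\le G*u^3$ and $w\le G*w^3$ bound $u$ and $w$ uniformly. The radial estimate
$|f|\le C\|f\|r^{-1/2}$ shows that both satisfy $(-\Delta+\frac14)f\le0$ outside a fixed disk.
By comparison,
\begin{equation}\label{decay}
u(x)\le Ce^{-|x|/2},\qquad w(y)\le Ce^{-|y|/2}.
\end{equation}
The first of Eqs.~(\ref{scaled}) also gives $u\to Q$ in $H^2$, and hence uniformly.

The convergence of $w$ is not uniform, because the core digs a hole in it. The core acts as a planar
point scatterer, with the familiar logarithmically weak strength \cite{Albeverio}. To make this
precise, let $\varphi>0$ be the regular radial solution of $\Delta\varphi=sQ^2\varphi$ with
$r\varphi'\to1$ at infinity. Then $s\int Q^2\varphi=2\pi$. Since
$Q\Lambda Q=\frac12\nabla\cdot(xQ^2)$, we also have
\begin{equation}\label{pi}
s\int\varphi^2Q\Lambda Q=-s\int Q^2\varphi\,r\varphi'
=-2\pi\int_0^\infty(r\varphi')'\,r\varphi'\,dr=-\pi .
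\end{equation}

We need the following \textit{matching rule. Suppose that radial functions $\zeta\in H^2$ solve
$(-\Delta+1+V)\zeta=f$, where $f$ converges weakly in $L^2$ to $(1-\Delta)\zeta_0$.
Then, for every $x$,}
\begin{equation}\label{match}
\ell\,\zeta(\varepsilon x)\to\zeta_0(0)\varphi(x),\qquad |\ell\,\zeta(\varepsilon x)|\le Ce^{|x|/8}.
\end{equation}

To prove it, put $\omega(r)=\zeta(\varepsilon r)$ and integrate the radial equation:
$$
\omega(r)=\omega(0)+\int_0^rt\ln\frac rt
\left[(su^2(t)+\varepsilon^2)\omega(t)-\varepsilon^2f(\varepsilon t)\right]dt .
$$
By the Schwarz inequality the term with $f$ is at most $C\varepsilon r$. Moreover,
$t\ln(r/t)\le r-t\le16e^{(r-t)/16}$ and $\int_0^r(su^2+\varepsilon^2)dt\le C+\varepsilon^2r$.
Gronwall's inequality with the weight $e^{-r/16}$ therefore yields
$$
\omega=\omega(0)\phi+O(\varepsilon e^{r/8}),\qquad |\phi|\le Ce^{r/8},
$$
where $\phi$ solves the equation with $f=0$ and $\phi(0)=1$. Since $u\to Q$ uniformly,
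$\phi\to\varphi/\varphi(0)$ pointwise. Next we evaluate $\zeta+G*(V\zeta)=G*f$ at the origin:
$$
\omega(0)+s\int G(\varepsilon x)u^2\omega\,dx=\zeta_0(0)+o(1).
$$
Here $|G(\varepsilon x)-\ell/2\pi|\le C(1+|\ln r|)$. By (\ref{decay}) and dominated convergence, the
left-hand side equals $\ell\omega(0)[1/\varphi(0)+o(1)]+O(\varepsilon\ell)$.
Hence $\ell\omega(0)\to\zeta_0(0)\varphi(0)$, which proves (\ref{match}).

\subsection{Beam powers}

The matching rule applies to $\zeta=w$, with $\zeta_0=Q$. It shows that $\ell Vw$ is bounded in
$L^1$ and tends to $2\pi Q_0\delta(y)$. The difference $\rho=w-Q$ satisfies
$$
T\rho=-Vw+(3Q+\rho)\rho^2 .
$$
On radial functions $T^{-1}$ maps $L^2$ into $H^2\subset L^\infty$, and by duality it maps $L^1$
into $L^2$. Thus $\|\rho\|_2\le C/\ell+C\|\rho\|_2^2$. Since $\rho\to0$, it follows that
\begin{equation}\label{rho}
\|\rho\|_2\le C/\ell,\qquad \ell\,\langle\rho,Th\rangle\to-2\pi Q_0h(0)
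\end{equation}
for every smooth, rapidly decaying $h$. The choice $h=\Lambda Q$ gives
$\ell\langle\rho,Q\rangle\to\pi Q_0^2$.

For $\rho_1=u-Q$ the source $Vw$ is replaced by $s\varepsilon^2w^2(\varepsilon x)u$. The same
argument gives $\|\rho_1\|_2\le C\varepsilon^2/\ell^2$ and
$$
2\langle\rho_1,Q\rangle=s\varepsilon^2\int w^2(\varepsilon x)\,u\,\Lambda Q\,dx+O(\varepsilon^4).
$$
The integral is evaluated by (\ref{match}) and (\ref{pi}). We arrive at
\begin{equation}\label{powers}
N_v-N_{th}\simeq\frac{4\pi Q_0^2}{\ln(1/\lambda)},\qquad
N_{th}-N_u\simeq\frac{4\pi Q_0^2\,\lambda}{\ln^2(1/\lambda)} .
\end{equation}
Hence \textit{for every $\sigma<0$, all radial ground states with small $\lambda$ lie in the
quasi-stable window $N_u<N_{th}<N_v<2N_{th}$} of Ref.~\cite{YPV}.

For later use we also take $h=\partial_1^2Q$ in (\ref{rho}). Since $h(0)=\frac12Q_0(1-Q_0^2)$,
Eq.~(\ref{TQ}) gives
\begin{equation}\label{mu}
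\mu\equiv3\int(w^2-Q^2)(\partial_1Q)^2\simeq\frac{\pi Q_0^2(Q_0^2-1)}{\ell}>0 .
\end{equation}

\section{Stability analysis}

We first recall what is already known. Because $H(U)=0$, the virial identity shows that collapsing
beams lie arbitrarily close to every soliton \cite{Ghosh}. This weak instability is shared by the
Townes soliton, which has no exponentially growing mode. The general counts of growing modes
\cite{PK,PY} require the number of negative eigenvalues of $L_+$ as an input. In Ref.~\cite{PY} they
were applied to one-dimensional solitons with attractive coupling.

The obvious trial perturbation is a rigid relative shift, $a=(\partial_1u/N_u,-\partial_1v/N_v)$.
For it, $q(a)$ is a negative multiple of $\int uv\,\partial_1u\,\partial_1v$. This proves instability
when both profiles are bell-shaped. When the core sits in the hole of a ring, however, the two slopes
are opposite there, and a rigid shift can meet a restoring force. We prove the following statement,
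which needs no information on the shape of the profiles.

\textit{A bright vector soliton with $\sigma<0$ has an exponentially growing mode if (i) it is
symmetric under reflection in some line, or (ii) $-1\le\sigma<0$. If the soliton is radial, there are
growing modes proportional to $\cos\theta$ and to $\sin\theta$.}

Several ingredients of the proof come from the theory of elliptic equations. It is classical that
changing the sign of one component turns two competing fields into cooperating ones; compare
Ref.~\cite{TW}. Derivatives of a solution were used to bound its Morse index in Ref.~\cite{AP}.
The difference between a solution and its mirror image was used as a trial function, together with
the Borsuk--Ulam theorem, in Refs.~\cite{PW,DGP}. Those works assume convexity properties of the
nonlinearity, which we replace by the identity (\ref{quartic}). For a reflection argument for global
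minimizers with several constraints, see Ref.~\cite{Maris}.

\subsection{Solitons with a mirror line}

Let $U$ be even in $x_1$. Then $K=\partial_1U$ is odd, and $q(K)=0$. The function
$$
\eta=\operatorname{sgn}(x_1)\,\bigl(|K_1|,\,-|K_2|\bigr)
$$
is odd and belongs to $H^1$, because $K$ vanishes at $x_1=0$. The diagonal terms of $q$ are the same
for $\eta$ and for $K$. Therefore
\begin{equation}\label{eta}
q(\eta)=-4s\int uv\,\bigl(|K_1K_2|+K_1K_2\bigr)\le0 .
\end{equation}

Suppose that $q\ge0$ on odd functions. Then $q(\eta)=0$, so $\eta$ is a minimizer and $L_+\eta=0$.
In the half-plane $x_1>0$ this equation reads
$$
(L_+)_{11}|K_1|=2suv|K_2|\ge0,\qquad (L_+)_{22}|K_2|=2suv|K_1|\ge0 .
$$
Neither $K_j$ vanishes identically there, so by the strong maximum principle neither has a zero
there. As $u$ and $v$ are positive and decay at infinity, both $K_j$ must be negative.
Then (\ref{eta}) gives $q(\eta)<0$, a contradiction.

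Hence $q$ is negative on some odd function. Odd functions belong to $\mathcal X$, so case (i) follows
from (\ref{Ray}). For radial $U$ we have $\eta=(|u'|,-|v'|)\cos\theta$, and the same argument runs
within the harmonic $\cos\theta$. Rotation gives the mode proportional to $\sin\theta$.

The only property of the nonlinearity used here is that the off-diagonal entry of $L_+$ is positive.
Case (i) thus holds in any dimension, and also when the Kerr self-action is replaced by a saturable
or cubic-quintic one. These standard remedies for collapse do not remove the dipole instability.

\subsection{Solitons without symmetry}

Let $0<s\le1$, and suppose that $q\ge0$ on $\mathcal X$. We show that $U$ then has a mirror line,
which contradicts case (i).

Introduce $D=\operatorname{diag}(-\Delta+1,-\Delta+\lambda)$ and
$F(U)=\frac14(u^4+v^4-2su^2v^2)$. The quartic form $F$ is nonnegative because $s\le1$.
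We have $DU=F'(U)$ and $L_+=D-F''(U)$. For a unit vector $e$ and a real $t$, let $\tilde U$ be the
mirror image of $U$ in the line $e\cdot x=t$, and put $W=U-\tilde U$. Every quartic form satisfies
$$
[F'(U)-F'(\tilde U)]\cdot W=\tfrac12W\cdot[F''(U)+F''(\tilde U)]W-2F(W),
$$
as one sees by expanding about $(U+\tilde U)/2$. The integral of the left-hand side is
$\langle DW,W\rangle$. The two terms with $F''$ have equal integrals, by reflection. Hence
\begin{equation}\label{quartic}
q(W)=-2\int F(W)\le0 .
\end{equation}

The function $W$ does not preserve the powers, so we split it. Let $W^\pm$ equal $W$ on the
half-plane $\pm(e\cdot x-t)>0$ and vanish elsewhere. Both parts belong to $H^1$. Define
$$
f_1=q(W^+)-q(W^-),\qquad
f_2=\langle W^+_1,u\rangle\langle W^-_2,v\rangle-\langle W^-_1,u\rangle\langle W^+_2,v\rangle .
$$
These functions of $(e,t)$ are continuous and change sign under $(e,t)\to(-e,-t)$.
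The terms with $D$ cancel in $f_1$. As $t\to+\infty$ we therefore have, uniformly in $e$,
$$
f_1\to\int U\cdot F''(U)U=3\langle DU,U\rangle>0 .
$$
Choose $t_0,\delta>0$ with $f_1(e,t_0)>\delta$ for all $e$. On the cylinder $|t|\le t_0$ consider
the map
$$
(e,t)\mapsto\bigl(\max\{-\delta,\min\{\delta,f_1\}\},\ (t_0-|t|)f_2\bigr).
$$
It equals $(\pm\delta,0)$ on the circles $t=\pm t_0$. Contracting each circle to a point gives a
continuous odd map from the sphere to $\mathbb R^2$, which has a zero by the Borsuk--Ulam theorem.
The zero is not at a pole, so $f_1=f_2=0$ for some line.

For this line, $f_2=0$ provides constants $c_\pm$, not both zero, such that
$a=c_+W^++c_-W^-\in\mathcal X$. Since $f_1=0$,
$$
q(a)=\tfrac12(c_+^2+c_-^2)\,q(W)\le0 .
$$
Thus $a$ minimizes $q$ on $\mathcal X$, and $L_+a=(k_1u,k_2v)$ with constants $k_j$. This elliptic
system has analytic data, so $a$ is analytic. Then $a=c_+W$ and $a=c_-W$ both hold in the whole
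plane, and hence $W\in\mathcal X$. But $\langle W_j,U_j\rangle=\frac12\|W_j\|_2^2$, so $W=0$.
The line is a mirror line, and case (ii) is proved.

\subsection{Growth rate in the quasi-stable regime}

We now return to the limit $\lambda\to0$. \textit{For fixed $\sigma<0$ and small $\lambda$, a radial
ground state has exactly two growing modes. They are proportional to $\cos\theta$ and $\sin\theta$,
and their common rate satisfies}
\begin{equation}\label{rate}
\gamma^2\simeq\frac{16\pi Q_0^2(Q_0^2-1)}{N_{th}}\,\frac{\lambda^2}{\ln(1/\lambda)}
\simeq4(Q_0^2-1)\,\lambda^2\,\frac{N_v-N_{th}}{N_{th}} .
\end{equation}
We treat the angular harmonics $m\ne0$ here, and $m=0$ in the next subsection.

For $a=(\xi(x),\varepsilon\zeta(\varepsilon x))$ we have
\begin{equation}\label{split}
q(a)=q_1(\xi)+\varepsilon^2\left[q_0(\zeta)+\int V\zeta^2dy\right]
+4s\varepsilon^2\int u\,\xi\,(w\zeta)(\varepsilon x)\,dx,
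\end{equation}
where
$$
q_1(\xi)=\langle T\xi,\xi\rangle+\int(3Q^2-3u^2+sv^2)\xi^2,\qquad
q_0(\zeta)=\langle T\zeta,\zeta\rangle-3\int(w^2-Q^2)\zeta^2 .
$$
As forms on $H^1$, $q_1$ differs from $T$ by $o(1)$, and by (\ref{rho}) $q_0$ differs from $T$ by
$O(1/\ell)$. The modulus of the last term in (\ref{split}) is at most
\begin{equation}\label{cross}
C\varepsilon^2\|\xi\|_2\left(\int V\zeta^2\right)^{1/2}
\le C'\varepsilon^2\|\xi\|_2^2+\varepsilon^2\int V\zeta^2 .
\end{equation}
Consequently
\begin{equation}\label{lower}
q(a)\ge\langle T\xi,\xi\rangle-o(1)\|\xi\|^2+\varepsilon^2q_0(\zeta).
\end{equation}
The operator $T$ is coercive on the span of all harmonics with $|m|\ge2$, so these contain no growing
mode.

In the harmonic $\cos\theta$, $T$ is nonnegative and its kernel is spanned by $\partial_1Q$.
By (\ref{lower}), $q$ is positive definite on a subspace of codimension two. It also has the null
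vector $K=\partial_1U$, so it has at most one negative direction. By case (i) it has exactly one.

To bound the rate from above, write any $a$ in this harmonic as
$$
a=\hat a+\alpha K,\quad \hat a=(\xi,\varepsilon\zeta(\varepsilon x)),\quad
\langle\xi,x_1u\rangle=0,\quad \zeta=\tau\partial_1Q+\zeta^\perp,\quad
\langle\zeta^\perp,\partial_1Q\rangle=0 .
$$
We have $x_1u\to x_1Q$ in $L^2$ and $\langle\partial_1Q,x_1Q\rangle=-N_{th}/2\ne0$, so $T$ is
uniformly coercive on such $\xi$. The mixed term in $q_0$ is
$O(\ell^{-1}|\tau|\,\|\zeta^\perp\|)$. Equations (\ref{mu}) and (\ref{lower}) then give
\begin{equation}\label{qlow}
q(a)=q(\hat a)\ge\varepsilon^2\left[c\|\zeta^\perp\|^2-(1+o(1))\mu\tau^2\right].
\end{equation}
If $q(a)<0$, then $\tau\ne0$ and $\|\zeta^\perp\|=o(|\tau|)$, so that
$$
p\equiv\langle\hat a_2,x_1v\rangle=\varepsilon^{-1}\langle\zeta,y_1w\rangle
\simeq-\frac{\tau N_{th}}{2\varepsilon}.
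$$
By (\ref{sym}), the form of $L_-$ takes the value $N_u$ on $(x_1u,0)$ and $N_v$ on $(0,x_1v)$.
The Schwarz inequality in each component yields
\begin{align*}
B(a)&\ge\frac{\langle a_1,x_1u\rangle^2}{N_u}+\frac{\langle a_2,x_1v\rangle^2}{N_v}
=\frac{p^2}{N_v}-\alpha p+\frac{\alpha^2}4(N_u+N_v)\\
&\ge\frac{p^2}{N_v}-\frac{p^2}{N_u+N_v}\simeq\frac{\tau^2N_{th}}{8\varepsilon^2}.
\end{align*}
With (\ref{Ray}) and (\ref{qlow}), this gives $\gamma^2\le(1+o(1))\,8\mu\varepsilon^4/N_{th}$.

For the opposite bound take $\xi=0$ and $\zeta=\partial_1Q$. Since $|\partial_1Q|\le C|y|$, we have
$\int V\zeta^2=O(\varepsilon^2)$, and so $q(a)\simeq-\varepsilon^2\mu$ for every $\alpha$.
In this harmonic
$$
-\Delta+1-w^2+V\ge(1-o(1))(-\Delta+1-Q^2)>0,
$$
and $(-\Delta+1-Q^2)^{-1}\partial_1Q=-y_1Q/2$. Hence $B(\hat a)\le(1+o(1))N_{th}/4\varepsilon^2$.
Using $L_-^{-1}K=-x_1U/2$, we find
$$
\min_\alpha B(\hat a+\alpha K)=B(\hat a)-\frac{p^2}{N_u+N_v}
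\le(1+o(1))\frac{N_{th}}{8\varepsilon^2}.
$$
Thus $\gamma^2\simeq8\mu\varepsilon^4/N_{th}$, which is (\ref{rate}) by (\ref{mu}) and (\ref{powers}).

The trial function explains why the potential well does not hold the core. The core moves
\textit{together with its hole} in one direction, while the wide beam moves in the other.

It is useful to compare $\gamma$ with the fate of a wide beam that has no core. The input
$\sqrt{1+\kappa}\,\varepsilon Q(\varepsilon x)$ with $\kappa=N_v/N_{th}-1$ has the same power, and
its Hamiltonian is $-\lambda\kappa(1+\kappa)N_{th}$. By the virial identity
$\partial_z^2\int r^2|\Psi|^2=8H$, it collapses no later than $z_v=R_Q/(2\lambda\sqrt\kappa)$.
Equation (\ref{rate}) gives
\begin{equation}\label{universal}
\gamma z_v\to R_Q\sqrt{Q_0^2-1}\approx2.1
\end{equation}
for every $\sigma<0$. In the linear approximation a dipole seed grows by a factor $A$ over the
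distance $z_v\ln A/2.1$. The gain over $z_v$ is therefore only logarithmic in the size of the seed.

\subsection{Axially symmetric perturbations}

We now show that \textit{for small $\lambda$ the form $q$ is nonnegative on the radial part of
$\mathcal X$, and vanishes there only on multiples of $\Lambda U$}. This completes the count of
growing modes. All functions in this subsection are radial.

First, $L_+$ is invertible. Put $\|\zeta\|_*^2=\|\zeta\|^2+\int V\zeta^2$. The bracket in
(\ref{split}) is $q_2(\zeta)=\|\zeta\|_*^2-3\int w^2\zeta^2$, and we claim that it is uniformly
nondegenerate in this norm. Otherwise there is a sequence with $\|\zeta\|_*=1$ and
$q_2(\zeta,\cdot)\to0$ in the dual norm. Test it with smooth functions of compact support away from
the origin. On their supports $V\to0$ uniformly, and in two dimensions they are dense in $H^1$.
Any weak limit of $\zeta$ is thus a radial zero mode of $T$, and so it vanishes.
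Then $\int w^2\zeta^2\to0$ and $q_2(\zeta)\to1$, a contradiction.

The form $q_1$ is uniformly nondegenerate as well. By (\ref{cross}), the coupling term is
$O(\varepsilon)$ in the norm $(\|\xi\|^2+\varepsilon^2\|\zeta\|_*^2)^{1/2}$. Hence $L_+$ has a
uniformly bounded inverse in that norm.

Let $Z=(\xi,\varepsilon\zeta(\varepsilon x))$ solve $L_+Z=(0,-2\lambda v)$. The bound just proved
gives $\|\zeta\|_*\le C$. The first component of the equation, together with (\ref{cross}), then gives
$\|\xi\|\le C\varepsilon^2$. The second component reads
$$
(-\Delta+1+V)\zeta=3w^2\zeta-2w-2s\varepsilon^{-2}w\,(u\xi)(y/\varepsilon),
$$
and its last term is $O(\varepsilon)$ in $L^2$. Testing as before shows that any weak limit of
$\zeta$ solves $T\zeta_0=-2Q$, so $\zeta_0=\Lambda Q$. The right-hand side therefore converges weakly
to $(1-\Delta)\Lambda Q$, and (\ref{match}) gives $\ell\zeta(\varepsilon x)\to Q_0\varphi$.

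We pair the first component of the equation for $Z$ with $\Lambda u$ and use (\ref{sym}):
$$
\langle\xi,u\rangle=s\int uv\,(Z_2\Lambda u-\xi\Lambda v)\simeq-\pi Q_0^2\varepsilon^2/\ell^2<0 .
$$
Here the first term is evaluated by (\ref{match}) and (\ref{pi}). The second is $O(\varepsilon^4)$,
since $v\le C\varepsilon$ and $\|\nabla v\|_2\le C\varepsilon$. Next, $\Lambda U\in\mathcal X$, so
$$
0=\langle L_+Z,\Lambda U\rangle=-2\langle\xi,u\rangle-2\lambda\langle Z_2,v\rangle .
$$
It follows that $q(Z)=-2\lambda\langle Z_2,v\rangle=2\langle\xi,u\rangle<0$.

Suppose that $q(a)<0$ for some $a\in\mathcal X$. The vectors $a$, $Z$ and $\Lambda U$ are mutually
$q$-orthogonal. By Sec.~\ref{sec:gs}, $a$ and $Z$ exhaust the negative directions, so $q\ge0$ on their
$q$-orthogonal complement. This complement contains $\Lambda U$, and $q(\Lambda U)=0$. Hence
$\Lambda U$ is $q$-orthogonal to every function, which contradicts (\ref{sym}).
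So $q\ge0$ on $\mathcal X$. If $q(a)=0$ with $a\in\mathcal X$, then $L_+a=(k_1u,k_2v)$, and $a$ is a
combination of $\Lambda U$ and $Z$. Since $Z\notin\mathcal X$, the claim follows.

This result has a nonlinear consequence, which we derive by Weinstein's Lyapunov method
\cite{Weinstein86}. Fix a small $\lambda$; constants may now depend on it. For a radial field $\Psi$
define
$$
\hat\Psi(x)=k\Psi(kx),\quad k=\frac{\|\nabla U\|_2}{\|\nabla\Psi\|_2},\quad
d=\min_{\vartheta_1,\vartheta_2}\|\hat\Psi-(e^{i\vartheta_1}u,e^{i\vartheta_2}v)\|,
$$
and put $\nu=|N_1-N_u|+|N_2-N_v|$. The quantity $d$ measures the change of shape.
\textit{If a radial input is close enough to $U$ in $H^1$ and has $H\le0$, then
$d(z)\le C\sqrt\nu$ for as long as the solution exists.}

Indeed, remove the optimal phases and write $\hat\Psi=U+a+ib$. Each $b_j$ is $H^1$-orthogonal to
$U_j$, so $\langle L_-b,b\rangle\ge c\|b\|^2$. We have
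$\langle\nabla\Lambda U,\nabla U\rangle=\|\nabla U\|_2^2\ne0$. Thus $q$ is positive definite, and hence
coercive, on the subspace of $\mathcal X$ where $\langle\nabla a,\nabla U\rangle=0$. The actual $a$
satisfies the three linear conditions of this subspace up to $O(\nu+d^2)$, and $\nu\le Cd$.
Expanding $2S$ about $U$ and using $H(U)=0$, we obtain
$$
q(a)+\langle L_-b,b\rangle\le k^2H+\nu+Cd^3 .
$$
Therefore $cd^2\le k^2H+C\nu$ whenever $d$ is below a fixed $d_0$. The quantities $H$ and $\nu$ are
conserved and $d(z)$ is continuous, so $d$ never reaches $d_0$. This proves the statement.

If in addition $H<0$ and $\int r^2|\Psi|^2<\infty$, the virial identity forces
$\|\nabla\Psi\|_2\to\infty$ at a finite distance. Since $d$ stays small, the ratio
$\|\nabla\Psi_1\|_2/\|\nabla\Psi_2\|_2$ stays close to its value for the soliton.
Thus \textit{both components collapse at the same distance and at the same rate}.
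The lens transformation already provides special solutions of this kind \cite{Ghosh}. Here the
behavior holds for all inputs in a radial finite-variance neighborhood of $(1+\delta)U$, for any small
$\delta>0$.

\section{Conclusions}

We have settled the linear stability problem for axially symmetric bright vector solitons in
cross-defocusing Kerr media. All of them, including those in the window $N_1<N_{th}<N_2<2N_{th}$,
have an exponentially growing dipole mode. The value $2N_{th}$ found in Ref.~\cite{YPV} may describe
the breakup into two filaments, but it is not a threshold for symmetry breaking. Exponential
instability also holds for every bright soliton with a mirror line and, when $-1\le\sigma<0$, for
every bright soliton. Solitons with no mirror line at $\sigma<-1$ are not covered, nor are states with
nodes or vortices.

For a narrow core in a wide ring we obtained the powers (\ref{powers}), the complete list of growing
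modes, and the rate (\ref{rate}). These formulas are limits as $\lambda\to0$ at fixed $\sigma$.
Their small parameter is $1/\ln(1/\lambda)$, so they should not be read as accurate values at
$\lambda\sim0.1$.

In the same limit the pair has no growing axially symmetric mode, and it keeps its shape even during
an axially symmetric collapse. A simulation or an experiment with very little dipole noise can
therefore show a long-lived pair. According to (\ref{universal}), the distance needed for the dipole
mode to emerge grows only as the logarithm of the inverse noise level.

\end{document}
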